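\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\pols}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ai}{Ai}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{notation}[theorem]{Notation}
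\newtheorem{example}[theorem]{Example}

\title{Finite-free Convolution: Fourth-order Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The roots of the finite-free additive convolution of two real-rooted polynomials of degree $d$ approximate the free convolution of their root distributions, with an error of order $1/d$.
We determine the sign of this error.
For all compactly supported measures, its leading term is minus the fourth derivative of a continuous non-negative function, and this description is uniform over all polynomials with roots in a fixed interval.
Hein\"avaara has conjectured that finite-free convolution is dominated by free convolution on every test function with non-negative fourth derivative.
We prove this exact inequality in all sufficiently large degrees, under a condition that concerns only the roots near the extreme ones, and in every degree for rank-one perturbations.
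For arbitrary polynomials of a fixed degree the conjecture remains open.
\end{abstract}

\section{Introduction}

Let $\pols_d(\rr)$ be the set of monic polynomials of degree $d$ all of whose roots are real.
If $p(x)=\prod_{i=1}^d(x-\alpha_i)$ and $q(x)=\prod_{j=1}^d(x-\beta_j)$ belong to $\pols_d(\rr)$, their \emph{finite-free additive convolution} is
\begin{equation}\label{eq:def}
[p\boxplus_d q](x)=\frac1{d!}\sum_{\pi\in S_d}\ \prod_{i=1}^d\big(x-\alpha_i-\beta_{\pi(i)}\big).
\end{equation}
Walsh \cite{Wal} showed that this polynomial lies in $\pols_d(\rr)$.
Marcus, Spielman and Srivastava \cite{MSS} recognized it as the expected characteristic polynomial of a sum of randomly rotated matrices, and the form \eqref{eq:def} is their Theorem 2.11.
Write $\mu_p=\frac1d\sum_i\delta_{\alpha_i}$ for the \emph{root distribution} of $p$.
When $d$ is large, $\mu_{p\boxplus_d q}$ is close to the free convolution $\mu_p\boxplus\mu_q$, see \cite{Mar,AP}.

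The term of order $1/d$ was computed by Arizmendi, Perales and Vazquez-Becerra \cite{APV}, building on \cite{AGVP}.
Say that $(p_d)$ has \emph{infinitesimal distribution} $(\mu,\mu')$ if $\int f\,d\mu_{p_d}=\int f\,d\mu+\mu'(f)/d+o(1/d)$ for every polynomial $f$.
If $(p_d)$ and $(q_d)$ have infinitesimal distributions $(\mu,\mu')$ and $(\nu,\nu')$, then by \cite[Theorem 4.8]{APV} the sequence $(p_d\boxplus_d q_d)$ has infinitesimal distribution $(\mu\boxplus\nu,\rho')$, where
\begin{equation}\label{eq:APV}
G_{\rho'}=G_{\gamma'}-\frac{F''}{2F'}+\frac{\omega_1''}{2\omega_1'}+\frac{\omega_2''}{2\omega_2'} .
\end{equation}
Here $G$ stands for the Cauchy transform, $F=1/G_{\mu\boxplus\nu}$, and $\omega_1,\omega_2$ are the subordination functions.
The functional $\gamma'$ is the infinitesimal free convolution of Belinschi and Shlyakhtenko \cite{BS}, and it accounts for the errors already present in $p_d$ and $q_d$.
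The other three terms are the error made by $\boxplus_d$ itself.
The corresponding term for $\boxtimes_d$ is studied in \cite{ALS}.

\textbf{Main question.}
Does this error have a sign, and does the sign persist in finite degree?
The measures $\mu_{p\boxplus_d q}$ and $\mu_p\boxplus\mu_q$ share their first three moments, so four is the lowest order of convexity in which they can be compared.
Write $\rho_1\prec_4\rho_2$ if $\int f\,d\rho_1\le\int f\,d\rho_2$ for all $f\in C^4(\rr)$ with $f^{(4)}\ge0$.
Hein\"avaara \cite[Conjecture 5.2]{Hei} conjectured that
\begin{equation}\label{eq:conj}
\mu_{p\boxplus_d q}\prec_4\mu_p\boxplus\mu_q\qquad\text{for all }p,q\in\pols_d(\rr).
\end{equation}

This would extend, from the largest root to the whole root distribution, the bound of \cite{MSS} that the roots of $p\boxplus_d q$ lie in the convex hull of the support of $\mu_p\boxplus\mu_q$.
Hein\"avaara proved the companion inequality $\mu\boxplus\nu\prec_4\mu*\nu$, and observed that \eqref{eq:conj} holds to leading order when one summand is shrunk to a point.
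Since then, Soong \cite{Soo} has shown that free convolution preserves $\prec_4$, and Kumar and Meka \cite{KM} have compared the sum of any two Hermitian matrices with a classical sum in this order.
Kunisky, Spielman and Yu \cite{KSY} proved that $(p\boxplus_d q)^2\ge p^2\boxplus_{2d}q^2$ on $\rr$.
On iteration, this gives \eqref{eq:conj} for the test functions $-\log(z-x)$ with $z$ to the right of the support.
As far as we know, \eqref{eq:conj} has been open even at order $1/d$.\\

\textbf{The sign of the infinitesimal distribution.}
With $F_\mu=1/G_\mu$, put $\chi=(F_\mu'(\omega_1)-1)(F_\nu'(\omega_2)-1)$ and
\begin{equation}\label{eq:Wintro}
W_{\mu,\nu}(t)=-\frac1{4\pi}\int_0^\infty y^2\log|1-\chi(t+iy)|\,dy .
\end{equation}
The integrand has no fixed sign in general.
Nevertheless, Theorem \ref{thm:sign} states that $W_{\mu,\nu}\ge0$ for all compactly supported $\mu$ and $\nu$, and Corollary \ref{cor:inf} turns \eqref{eq:APV} into
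\begin{equation*}
\rho'(f)=\gamma'(f)-\int f^{(4)}(t)\,W_{\mu,\nu}(t)\,dt .
\end{equation*}

\textbf{Uniform approximation.}
The expansion is not restricted to polynomial test functions or to convergent sequences.
By Theorem \ref{thm:uniform}, there are numbers $\varepsilon_d\to0$ such that, for all $p,q\in\pols_d(\rr)$ with roots in $[-1,1]$ and all $f\in C^4(\rr)$,
\begin{equation}\label{eq:unifintro}
\left|\int f\,d(\mu_p\boxplus\mu_q)-\int f\,d\mu_{p\boxplus_d q}-\frac1d\int f^{(4)}\,W_{\mu_p,\mu_q}\,dt\right|\le\frac{\varepsilon_d}{d}\int_{-2}^2|f^{(4)}|\,dt .
\end{equation}
Thus \eqref{eq:conj} holds up to $o(1/d)$, with no assumption on the roots other than their range.\\

\textbf{Exact comparison.}
Our main result, Theorem \ref{thm:main}, removes the error term.
It states that \eqref{eq:conj} holds in all large degrees along any pair of sequences whose root distributions and extreme roots converge, provided that the two outer edges of the limit are soft (Definition \ref{def:soft}).
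Nothing is assumed in between: atoms, gaps and cusps are allowed.

Corollary \ref{cor:class} gives a version that mentions only the polynomials.
Let $n_p^+(x)$ and $n_p^-(x)$ be the proportions of the roots of $p$ within distance $x$ of its largest and of its smallest root.
Then, for each $\varepsilon\in(0,1)$, there is $d_0$ such that \eqref{eq:conj} holds whenever $d\ge d_0$, the roots of $p$ and $q$ lie in $[-1,1]$, and, for both signs,
\begin{equation}\label{eq:class}
\min\{n_p^\pm(x),n_q^\pm(x)\}\ge\varepsilon x^2\ \text{ for }0<x\le\varepsilon,
\qquad
n_p^\pm(\varepsilon)+n_q^\pm(\varepsilon)\le1-\varepsilon .
\end{equation}

This falls short of the full conjecture.
The threshold $d_0$ is not explicit, so small degrees are left open.
For outliers, hard edges and atoms at the ends of the support we have only \eqref{eq:unifintro}, except in the rank-one case below.\\

\textbf{Relation to earlier methods.}
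The key step is Lemma \ref{lem:trace}.
The subordination equations also describe a $2\times2$ block semicircular element, and in that model the troublesome factor $1/(1-\chi)$ becomes part of a positive trace.
We combine this with B-splines built from subordination kernels, as in \cite{Soo}.
To pass to polynomials, we divide $p\boxplus_d q$ by the exponential of the free potential, written in the form used by Arizmendi and Johnston \cite{AJ}.
The quotient is a permanent.
We bound it by applying the arithmetic-geometric mean inequality to centered vectors, in the spirit of \cite{Roo,HNW}, and its limit is a complex version of McCullagh's approximation \cite{McC}.
Saddle point arguments for related problems appear in \cite{CJ}.

The last section contains three applications:
\begin{enumerate}[(i)]
\item the inequality \eqref{eq:conj} for classical families and for high powers of fixed polynomials, see Example \ref{ex:families};
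\item a sharp bound on the error for smooth test functions, see Corollary \ref{cor:zol};
\item the inequality \eqref{eq:conj} in every degree when $q=x^{d-1}(x-\beta)$, see Proposition \ref{prop:rankone}.
\end{enumerate}

\noindent\textbf{Outline of the paper.}
Section \ref{sec:prelim} gathers the tools.
Section \ref{sec:sign} proves the positivity of $W_{\mu,\nu}$ and involves only free probability.
Section \ref{sec:finite} compares the two convolutions, first uniformly and then at the edges.
Section \ref{sec:apps} treats applications and examples.

\section{Preliminaries}\label{sec:prelim}

In this section we fix notation and record the facts needed later.
Probability measures are compactly supported, $\cc^+$ is the upper half-plane, and $d\ge2$.
We write $y=\Im z$.

\subsection{Convex order and higher Cauchy transforms}

For a probability measure $\rho$, let $\ell_\rho(z)=\int\log(z-x)\,d\rho(x)$, $G_\rho=\ell_\rho'$ and $F_\rho=1/G_\rho$.
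If $\rho_1$ and $\rho_2$ have the same first three moments, then
\begin{equation}\label{eq:W}
W(t)=\frac16\int(x-t)_+^3\,d(\rho_2-\rho_1)(x)
\end{equation}
is continuous and vanishes outside the convex hull of the two supports.
Taylor's formula gives
\begin{equation}\label{eq:taylor}
\int f\,d(\rho_2-\rho_1)=\int f^{(4)}W\,dt,
\qquad\text{and in particular}\qquad
\ell_{\rho_1}(z)-\ell_{\rho_2}(z)=6\int\frac{W(t)\,dt}{(z-t)^4}.
\end{equation}
Hence $\rho_1\prec_4\rho_2$ if and only if $W\ge0$.

\begin{notation}
For $k\ge1$, let $\cS_k$ be the cone of functions on $\cc^+$ of the form $\int(z-t)^{-k}d\eta(t)$, where $\eta$ is a finite positive measure on $\rr$.
\end{notation}

Given $\mathbf x\in\rr^k$, let $M_{\mathbf x}$ be the law of $\sum_j T_jx_j$, where $(T_j)$ is uniform on the standard simplex.
Unless all $x_j$ coincide, $M_{\mathbf x}$ has a density, the B-spline, which is continuous and positive on $(\min_j x_j,\max_j x_j)$.
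The Hermite--Genocchi formula \cite{dB} reads
\begin{equation}\label{eq:HG}
\prod_{j=1}^k\frac1{z-x_j}=\int\frac{dM_{\mathbf x}(t)}{(z-t)^k}.
\end{equation}
So any mixture of such products by a finite positive measure belongs to $\cS_k$.
In particular, $\cS_j\cdot\cS_k\subset\cS_{j+k}$.

\begin{lemma}\label{lem:inv}
Let $\eta$ be a finite real measure and $U(z)=6\int(z-t)^{-4}d\eta(t)$.
Then $U$ determines $\eta$.
If $|\Re U(z)|\le C/(y^2+y^4)$ on $\cc^+$, then $\eta$ has the continuous density
\[
\frac1{2\pi}\int_0^\infty y^2\,\Re U(t+iy)\,dy .
\]
\end{lemma}

\begin{proof}
For $a\in\cc^+$ we have $\int_0^\infty y^2(a+iy)^{-4}dy=i/(3a)$.
Therefore, for $\delta>0$,
\[
\frac1{2\pi}\int_0^\infty y^2\,\Re U(t+i\delta+iy)\,dy=-\frac1\pi\Im\int\frac{d\eta(x)}{t+i\delta-x}.
\]
As $\delta\to0$, the right side tends weakly to $\eta$.
Under the stated bound, the left side converges boundedly to the stated function, which is continuous by dominated convergence.
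\end{proof}

\subsection{Free probability}

\subsubsection{Subordination}

For each $\mu$ there is a positive measure $\sigma_\mu$ of mass $\Var\mu$, supported in the convex hull of $\supp\mu$, such that
\begin{equation}\label{eq:sigma}
F_\mu(z)=z-m_1(\mu)-\int\frac{d\sigma_\mu(x)}{z-x},
\end{equation}
where $m_1$ is the mean \cite{Maa}.
By \cite{Voi,Bia,BB}, there are holomorphic maps $\omega_1,\omega_2:\cc^+\to\cc^+$ with $\Im\omega_j\ge y$ and
\begin{equation}\label{eq:sub}
F:=F_{\mu\boxplus\nu}=F_\mu(\omega_1)=F_\nu(\omega_2)=\omega_1+\omega_2-z .
\end{equation}
In terms of \eqref{eq:sigma}, they satisfy
\begin{equation}\label{eq:system}
\omega_1=z-m_1(\nu)-\int\frac{d\sigma_\nu(x)}{\omega_2-x},
\qquad
\omega_2=z-m_1(\mu)-\int\frac{d\sigma_\mu(x)}{\omega_1-x}.
\end{equation}
For large $y$ this system is a contraction on $\{\Im\omega_1,\Im\omega_2\ge y\}$, so it has no other holomorphic solution with $\Im\omega_j\ge y$.
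By Montel's theorem, the $\omega_j$ then depend continuously on $\mu$ and $\nu$ under weak convergence of measures on $[-1,1]$.

The $\omega_j$ are holomorphic and real-symmetric near infinity, with $\omega_j=z+O(1)$.
For real $x$ we therefore have
\begin{equation}\label{eq:kernel}
\frac1{\omega_1(z)-x}=G_{\kappa_x}(z)
\end{equation}
for a probability measure $\kappa_x$, whose support stays bounded when $x$ does.
The same holds for $\omega_2$.
We also use the identity
\begin{equation}\label{eq:potential}
\ell_{\mu\boxplus\nu}(z)=\ell_\mu(\omega_1)+\ell_\nu(\omega_2)-\log(\omega_1+\omega_2-z),
\end{equation}
see \cite{AJ}.
It holds because both sides have derivative $1/F$, by \eqref{eq:sub}, and equal $\log z+o(1)$ at infinity.

\begin{notation}
We put
\[
\phi=\int\frac{d\sigma_\mu(x)}{(\omega_1-x)^2},\quad
\psi=\int\frac{d\sigma_\nu(x)}{(\omega_2-x)^2},\quad
\theta_1=\int\frac{d\sigma_\mu(x)}{|\omega_1-x|^2},\quad
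\theta_2=\int\frac{d\sigma_\nu(x)}{|\omega_2-x|^2}.
\]
Thus $\phi=F_\mu'(\omega_1)-1$ and $\psi=F_\nu'(\omega_2)-1$.
We also put $\chi=\phi\psi$ and $\Theta=\sqrt{\theta_1\theta_2}$.
\end{notation}

\begin{lemma}\label{lem:Theta}
On $\cc^+$ we have
\[
|\chi|\le\Theta^2=\Big(1-\frac y{\Im\omega_1}\Big)\Big(1-\frac y{\Im\omega_2}\Big)<1 .
\]
If $\mu$ and $\nu$ are supported in $[-1,1]$, then $\Theta^2\le\min\{(1+y)^{-1},y^{-4}\}$.
\end{lemma}

\begin{proof}
The imaginary parts of \eqref{eq:system} read $\Im\omega_1-y=\theta_2\Im\omega_2$ and $\Im\omega_2-y=\theta_1\Im\omega_1$, which gives the first claim.
If both variances are at most $1$, then $\theta_j\le(\Im\omega_j)^{-2}\le y^{-2}$.
It follows that $\Theta^2\le y^{-4}$ and that $(\Im\omega_1-y)\Im\omega_2\le1$.
The last inequality forces $\Im\omega_j\le1+y$ for some $j$.
\end{proof}

\subsubsection{Block semicircular elements}

We need the standard equation for operator-valued semicircular elements in the following case, see \cite[Chapters 9 and 10]{MS} and \cite{HRS}.

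\begin{proposition}\label{prop:semi}
Let $(\mathcal M,\operatorname{tr})$ be a tracial $W^*$-probability space, and let $\mathcal D$ be a von Neumann subalgebra with trace-preserving conditional expectation $\mathbb E$.
Let $P_1,P_2\in\mathcal D$ be projections with $P_1+P_2=1$, and let $S$ be a centered semicircular element of variance $v$, free from $\mathcal D$.
Put $X=P_1SP_2+P_2SP_1$ and $\Tr=v\operatorname{tr}$.
For $b\in\mathcal D$ with positive invertible imaginary part, $\mathcal G=\mathbb E[(b-X)^{-1}]$ satisfies
\[
\mathcal G=\big(b-\Tr(P_2\mathcal G)P_1-\Tr(P_1\mathcal G)P_2\big)^{-1}.
\]
\end{proposition}

\subsection{Finite free probability}

Besides \eqref{eq:def} and real-rootedness, we use one result about $\boxplus_d$.

\begin{proposition}[\cite{MSS}; in this form, {\cite[Theorem 4.2]{Sri}}]\label{prop:MSS}
For $p,q\in\pols_d(\rr)$, the roots of $p\boxplus_d q$ lie in the convex hull of $\supp(\mu_p\boxplus\mu_q)$.
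\end{proposition}

\subsection{The Airy function}

The zeros $0>\mathfrak a_1>\mathfrak a_2>\cdots$ of $\Ai$ are real, and by \cite[9.5.7]{DLMF}
\begin{equation}\label{eq:Airy}
\int_\rr e^{-\alpha Y^2\pm iY^3/3}\,dY=2\pi\,e^{2\alpha^3/3}\Ai(\alpha^2)\qquad(\Re\alpha>0).
\end{equation}

\begin{lemma}\label{lem:Airy}
For every $A>0$,
\[
\sum_k(\mathfrak a_k+A)_+^3<\frac1\pi\int_{-A}^0(x+A)^3\sqrt{-x}\,dx .
\]
\end{lemma}

\begin{proof}
As a function of $\vartheta=\frac23x^{3/2}$, the product $x^{1/4}\Ai(-x)$ solves $Y''+(1+\frac5{36\vartheta^2})Y=0$.
By Sturm's comparison theorem, its zeros $\vartheta_k=\frac23|\mathfrak a_k|^{3/2}$ satisfy $\vartheta_{k+1}-\vartheta_k<\pi$.
Moreover $\vartheta_k-(k-\frac14)\pi\to0$ by \cite[9.9.6]{DLMF}.
Hence $\vartheta_k>(k-\frac14)\pi$ for all $k$.

The function $h(n)=\big(A-(3\pi n/2)^{2/3}\big)_+^3$ is convex and non-increasing on $[0,\infty)$, and is not affine on $[0,1]$.
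The right side of the claim equals $\int_0^\infty h$, and
\[
\int_0^\infty h(n)\,dn>\sum_k h(k-\tfrac12)\ge\sum_k h(\vartheta_k/\pi)=\sum_k(\mathfrak a_k+A)_+^3 .\qedhere
\]
\end{proof}

\section{Positivity of the infinitesimal distribution}\label{sec:sign}

In this section we study the function
\[
J(z)=-\tfrac12\log\big(1-\chi(z)\big),
\]
which is holomorphic on $\cc^+$ by Lemma \ref{lem:Theta}.
The $k$-th term of its expansion in powers of $\chi$ lies in $\cS_{4k}$, but in general not in $\cS_4$.
The following lemma sums the series without losing positivity.

\begin{lemma}\label{lem:trace}
The functions $\phi/(1-\chi)$ and $\psi/(1-\chi)$ belong to $\cS_2$, with compactly supported representing measures.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat the second function.
We may assume that neither measure is a point mass, since otherwise $\chi=0$ and \eqref{eq:kernel} and \eqref{eq:HG} give the claim.

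Apply Proposition \ref{prop:semi} with $\mathcal D=L^\infty(\sigma_\mu)\oplus L^\infty(\sigma_\nu)$ and $v=\Var\mu+\Var\nu$.
The trace is chosen so that $\Tr$ restricts to integration against $\sigma_\mu\oplus\sigma_\nu$, and $P_1,P_2$ are the units of the two summands.
Let $D\in\mathcal D$ be the identity function on each summand, and consider the bounded self-adjoint element
\[
H=D+m_1(\nu)P_1+m_1(\mu)P_2+X .
\]
For real $\epsilon$, let $\cR_\epsilon=(z+\epsilon P_2-H)^{-1}$ and $g_j=\Tr(P_j\cR_\epsilon)$.
Proposition \ref{prop:semi} gives
\begin{equation}\label{eq:g}
g_1=\int\frac{d\sigma_\mu(x)}{z-m_1(\nu)-g_2-x},
\qquad
g_2=\int\frac{d\sigma_\nu(x)}{z+\epsilon-m_1(\mu)-g_1-x}.
\end{equation}
At $\epsilon=0$, the functions $z-m_1(\nu)-g_2$ and $z-m_1(\mu)-g_1$ solve \eqref{eq:system} and have imaginary part at least $y$.
Hence they are $\omega_1$ and $\omega_2$.

Differentiating \eqref{eq:g} in $\epsilon$ at $0$ yields $\dot g_1=\phi\,\dot g_2$ and $\dot g_2=-\psi(1-\dot g_1)$.
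Therefore
\[
\frac{\psi}{1-\chi}=-\dot g_2=\Tr(P_2\cR_0P_2\cR_0)=\iint\frac{d\Pi(x_1,x_2)}{(z-x_1)(z-x_2)} .
\]
Here $\Pi$ is the joint spectral measure of left and right multiplication by $H$ on $L^2(\mathcal M,\Tr)$, taken in the vector $P_2$.
It is positive and compactly supported, so \eqref{eq:HG} finishes the proof.
\end{proof}

\begin{theorem}\label{thm:sign}
For all compactly supported $\mu$ and $\nu$, the function $W_{\mu,\nu}$ of \eqref{eq:Wintro} is continuous, compactly supported and non-negative, and
\begin{equation}\label{eq:JW}
J(z)=6\int\frac{W_{\mu,\nu}(t)\,dt}{(z-t)^4},
\qquad
\int W_{\mu,\nu}\,dt=\frac{\Var\mu\,\Var\nu}{12}.
\end{equation}
If neither measure is a point mass, and $t_1<t_2$ belong to $\supp\kappa_x$ for every $x$, then $W_{\mu,\nu}>0$ on $(t_1,t_2)$.
\end{theorem}

\begin{proof}
After a dilation, both measures are supported in $[-1,1]$.
By \eqref{eq:kernel}, $\phi=\int G_{\kappa_x}^2\,d\sigma_\mu(x)$, so
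\begin{equation}\label{eq:phiprime}
-\phi'(z)=2\iiint\frac{d\kappa_x(a)\,d\kappa_x(b)\,d\sigma_\mu(x)}{(z-a)(z-b)^2}\in\cS_3 .
\end{equation}
Likewise $-\psi'\in\cS_3$.
Lemma \ref{lem:trace} now shows that
\begin{equation}\label{eq:Jprime}
-2J'=\frac{\psi}{1-\chi}\,(-\phi')+\frac{\phi}{1-\chi}\,(-\psi')\in\cS_5 ,
\end{equation}
with a compactly supported representing measure.
Since $J$ vanishes at infinity, integration gives $J=6\int(z-t)^{-4}d\eta(t)$, where $\eta$ is a positive multiple of that measure.

Lemma \ref{lem:Theta} gives
\begin{equation}\label{eq:Jbound}
|J|\le-\tfrac12\log(1-\Theta^2)\le\frac C{y^2+y^4}
\end{equation}
with an absolute constant $C$.
By Lemma \ref{lem:inv}, $\eta$ has the continuous density $W_{\mu,\nu}$.
Its mass follows from $z^4\chi(z)\to\Var\mu\Var\nu$ at infinity.

For the last claim, fix $t_1<t'<t''<t_2$.
By \eqref{eq:phiprime} and \eqref{eq:Jprime}, $\eta$ dominates a mixture of measures $M_{\mathbf x}$ that gives positive weight to knots $\mathbf x\in\rr^5$ with $\min x_j<t'$ and $\max x_j>t''$.
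Each of these B-splines has a positive minimum on $[t',t'']$.
So $W_{\mu,\nu}$ is bounded below on $[t',t'']$ by a positive constant.
\end{proof}

\begin{corollary}\label{cor:inf}
Let $(p_d)$ and $(q_d)$ have infinitesimal distributions $(\mu,\mu')$ and $(\nu,\nu')$, with $\mu$ and $\nu$ compactly supported.
Let $\rho'$ and $\gamma'$ be as in \eqref{eq:APV}.
Then, for every polynomial $f$,
\[
\rho'(f)=\gamma'(f)-\int f^{(4)}\,W_{\mu,\nu}\,dt .
\]
In particular, $\rho'(f)\le\gamma'(f)$ whenever $f^{(4)}\ge0$.
\end{corollary}

\begin{proof}
Differentiating \eqref{eq:system} gives $\omega_1'=1+\psi\omega_2'$ and $\omega_2'=1+\phi\omega_1'$, whence $\omega_2'=(1+\phi)/(1-\chi)$.
Since $F'=(1+\phi)\omega_1'$, we get $\omega_1'\omega_2'/F'=1/(1-\chi)$.
So \eqref{eq:APV} says that
\[
G_{\rho'}-G_{\gamma'}=J'=-24\int\frac{W_{\mu,\nu}(t)\,dt}{(z-t)^5}.
\]
Expanding at infinity gives the claim.
\end{proof}

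\section{Comparison of finite-free and free convolution}\label{sec:finite}

In this section we transfer Theorem \ref{thm:sign} to polynomials.
Given $p,q\in\pols_d(\rr)$, the functions $\omega_j,F,\phi,\psi,\theta_j,\chi,\Theta$ refer to the pair $(\mu_p,\mu_q)$.
The central object is the quotient
\[
\Delta(z)=[p\boxplus_d q](z)\,\exp\big(-d\,\ell_{\mu_p\boxplus\mu_q}(z)\big),
\]
which is holomorphic and has no zeros on $\cc^+$.

\subsection{An exact formula}

For $u\in\cc^d$, let $\av u$ be the average of its entries and $e_k(u)$ their $k$-th elementary symmetric polynomial.
Powers and absolute values of vectors are taken entrywise.
Put
\[
\Sigma(u,v)=\frac1{d!}\sum_{\pi\in S_d}\prod_{i=1}^d(1-u_iv_{\pi(i)})=\sum_{k=0}^d(-1)^k\frac{e_k(u)\,e_k(v)}{\binom dk}.
\]

\begin{lemma}\label{lem:exact}
For $z\in\cc^+$, let $u_i=F/(\omega_1-\alpha_i)-1$ and $v_j=F/(\omega_2-\beta_j)-1$.
Then $\Delta(z)=\Sigma(u,v)$, and
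\[
\av u=\av v=0,\qquad\av{u^2}=\phi,\quad\av{v^2}=\psi,\qquad\av{|u|^2}=\theta_1,\quad\av{|v|^2}=\theta_2 .
\]
\end{lemma}

\begin{proof}
From $z=\omega_1+\omega_2-F$ we get
\[
z-\alpha_i-\beta_j=\frac{(\omega_1-\alpha_i)(\omega_2-\beta_j)}{F}\,(1-u_iv_j).
\]
So $[p\boxplus_d q](z)=p(\omega_1)q(\omega_2)F^{-d}\,\Sigma(u,v)$ by \eqref{eq:def}, and \eqref{eq:potential} gives the first claim.
Next, $\av{1+u}=FG_{\mu_p}(\omega_1)=1$ and $\av{(1+u)^2}=-F^2G_{\mu_p}'(\omega_1)=1+\phi$.
Also $\av{|1+u|^2}=\Im F/\Im\omega_1=1+\theta_1$.
The same computation applies to $v$.
\end{proof}

\begin{lemma}\label{lem:integral}
For $u,v\in\cc^d$, with $dA$ the area measure,
\begin{equation}\label{eq:integral}
\Sigma(u,v)=\frac{d+1}\pi\int_\cc I(\xi)\,\frac{dA(\xi)}{(1+|\xi|^2)^2},
\qquad
I(\xi)=\prod_{i=1}^d\frac{(1+u_i\xi)(1-v_i\bar\xi)}{1+|\xi|^2}.
\end{equation}
If $\av u=\av v=0$ and $\av{|u|^2}=\av{|v|^2}=T<1$, then
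\begin{equation}\label{eq:iso}
|I(\xi)|\le\Big(\frac{1+T|\xi|^2}{1+|\xi|^2}\Big)^d\le\exp\Big(-d(1-T)\frac{|\xi|^2}{1+|\xi|^2}\Big).
\end{equation}
Consequently $|\Sigma(u,v)|\le2/(1-T)$ whenever $\av u=\av v=0$ and $T^2:=\av{|u|^2}\av{|v|^2}<1$.
\end{lemma}

\begin{proof}
Expand the product in \eqref{eq:integral}.
The angular integration keeps only the terms in $|\xi|^{2k}$.
Under the radial substitution $r=|\xi|^2/(1+|\xi|^2)$, the measure $dA/(\pi(1+|\xi|^2)^2)$ becomes $dr$ on $[0,1]$, and $(d+1)\int_0^1r^k(1-r)^{d-k}dr=\binom dk^{-1}$.
This proves \eqref{eq:integral}.

Since $\av{|1+u\xi|^2}=1+T|\xi|^2$, and likewise for $v$, \eqref{eq:iso} follows from the arithmetic-geometric mean inequality.
Integrating it gives the bound $(d+1)/(d(1-T))$.
Finally, $\Sigma(cu,v/c)=\Sigma(u,v)$ for $c>0$, so the two norms can be made equal.
If one of them is zero, then $\Sigma=1$.
\end{proof}

As $e_1(u)=0$, $e_2(u)=-d\phi/2$ and $\Theta=O(y^{-2})$, we have $\Delta=1+\frac{d}{2(d-1)}\chi+O(y^{-6})$ for fixed $p,q$ and $y\to\infty$.
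In particular, the first three moments of $\mu_{p\boxplus_d q}$ and $\mu_p\boxplus\mu_q$ agree.
Let $W_{p,q}$ be the function \eqref{eq:W} for $\rho_1=\mu_{p\boxplus_d q}$ and $\rho_2=\mu_p\boxplus\mu_q$.
By \eqref{eq:taylor},
\begin{equation}\label{eq:DeltaW}
\log\Delta(z)=6d\int\frac{W_{p,q}(t)\,dt}{(z-t)^4},
\qquad
\int W_{p,q}\,dt=\frac{\Var\mu_p\,\Var\mu_q}{12(d-1)} .
\end{equation}
The inequality \eqref{eq:conj} is the assertion that $W_{p,q}\ge0$.

\subsection{Uniform convergence}

From now on, $d$ may tend to infinity through any infinite set of degrees.

\begin{theorem}\label{thm:uniform}
If $p_d,q_d\in\pols_d(\rr)$ have roots in $[-1,1]$, and $\mu_{p_d}\to\mu$ and $\mu_{q_d}\to\nu$ weakly, then $d\,W_{p_d,q_d}\to W_{\mu,\nu}$ uniformly on $\rr$.
Moreover,
\[
\varepsilon_d:=\sup\big\|d\,W_{p,q}-W_{\mu_p,\mu_q}\big\|_\infty\longrightarrow0,
\]
where the supremum is over all $p,q\in\pols_d(\rr)$ with roots in $[-1,1]$.
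In particular, \eqref{eq:unifintro} holds.
\end{theorem}

\begin{proof}
\emph{A uniform majorant.}
Let $p,q$ have roots in $[-1,1]$.
Lemmas \ref{lem:Theta}, \ref{lem:exact} and \ref{lem:integral} give $|\Delta|\le4+4/y$.

Suppose that $y\ge3$, so that $\Theta\le1/9$.
The polynomial $\lambda\mapsto\Sigma(\lambda u,v)-1$ has a double zero at $0$, and has modulus at most $5$ for $|\lambda|\le1/(2\Theta)$.
By the Schwarz lemma, $|\Delta-1|\le20\,\Theta^2\le20y^{-4}<\frac12$.

Suppose that $y<3$.
The function $h=\log(4+8/y)-\log|\Delta|$ is harmonic and non-negative on the half-plane above height $y/2$.
Harnack's inequality gives
\[
h(t+iy)\le\frac6y\,h(t+3i)\le\frac6y\log(8+16/y).
\]
Together, the two cases give
\begin{equation}\label{eq:major}
\big|\log|\Delta(z)|\big|\le\frac C{y^2+y^4}
\end{equation}
with an absolute constant $C$.
By Lemma \ref{lem:inv} and \eqref{eq:DeltaW},
\begin{equation}\label{eq:Wpq}
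d\,W_{p,q}(t)=\frac1{2\pi}\int_0^\infty y^2\log|\Delta(t+iy)|\,dy .
\end{equation}

\emph{The limit.}
Now take sequences as in the statement and fix $z\in\cc^+$.
The entries of $u$ and $v$ are bounded uniformly in $d$.
The averages $\av{u^2}$ and $\av{v^2}$ converge to the values $\phi$ and $\psi$ of the pair $(\mu,\nu)$.
Hence $\prod_i(1+u_i\xi/\sqrt d)\to e^{-\phi\xi^2/2}$ locally uniformly in $\xi$, and similarly for $v$.

It follows that the coefficient of $\lambda^k$ in $\Sigma(\lambda u,v)$ tends to $0$ for odd $k$, and to $\binom{2j}j(\chi/4)^j$ for $k=2j$.
By Lemmas \ref{lem:Theta} and \ref{lem:integral}, these polynomials in $\lambda$ are uniformly bounded on a disc of radius larger than $1$.
Therefore $\Delta(z)\to(1-\chi(z))^{-1/2}=e^{J(z)}$.
The convergence is locally uniform on $\cc^+$, since $|\Delta|\le4+4/y$.

By \eqref{eq:major}, \eqref{eq:Wpq} and dominated convergence, $d\,W_{p_d,q_d}\to W_{\mu,\nu}$ uniformly on compact sets.
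The functions $W_{p_d,q_d}$ vanish outside $[-2,2]$, so $W_{\mu,\nu}$ does too, and the convergence is uniform on $\rr$.

In the same way, \eqref{eq:Jbound} gives $W_{\mu_{p_d},\mu_{q_d}}\to W_{\mu,\nu}$ uniformly.
Every sequence of pairs of probability measures on $[-1,1]$ has a weakly convergent subsequence, so $\varepsilon_d\to0$.
Then \eqref{eq:unifintro} follows from \eqref{eq:taylor}.
\end{proof}

\subsection{Soft edges}

Theorem \ref{thm:uniform} gives no sign at the ends of the support, where $W_{\mu,\nu}$ vanishes.
There we need a finer analysis.

\begin{definition}\label{def:soft}
The pair $(\mu,\nu)$ has a \emph{soft right edge} if there are real numbers $a_1>\max\supp\mu$ and $a_2>\max\supp\nu$ such that
\[
F_\mu(a_1)=F_\nu(a_2)\qquad\text{and}\qquad\big(F_\mu'(a_1)-1\big)\big(F_\nu'(a_2)-1\big)=1 .
\]
It has \emph{soft edges} if this also holds for the reflections of $\mu$ and $\nu$ under $x\mapsto-x$.
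\end{definition}

In particular, neither measure is a point mass.
Proposition \ref{prop:crit} gives a simple sufficient condition.

Throughout this subsection, $(\mu,\nu)$ has a soft right edge, and $p_d,q_d\in\pols_d(\rr)$ have roots in $[-1,1]$.
We assume that $\mu_{p_d}\to\mu$ and $\mu_{q_d}\to\nu$, and that the largest roots of $p_d$ and $q_d$ converge to $\max\supp\mu$ and $\max\supp\nu$.
Constants may depend on these sequences, but not on $d$.

\begin{lemma}\label{lem:sqrt}
Let $E=\max\supp(\mu\boxplus\nu)$ and $E_d=\max\supp(\mu_{p_d}\boxplus\mu_{q_d})$.
Then $E_d\to E$, and there is $r_0>0$ such that the following hold for large $d$.
\begin{enumerate}[(1)]
\item The functions $\tau\mapsto\omega_j(E_d+\tau^2)$ and $\tau\mapsto F(E_d+\tau^2)$ of the pair $(\mu_{p_d},\mu_{q_d})$, defined for $\tau$ in the open first quadrant, extend holomorphically to $|\tau|<r_0$.
They are real for real $\tau$ and converge uniformly as $d\to\infty$.
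On this disc $\omega_1$, $\omega_2$ and $F$ stay at a fixed positive distance from $[-1,\max_i\alpha_i]$, $[-1,\max_j\beta_j]$ and $0$, respectively.
\item We have $1-\chi(E_d+\tau^2)=c_d\tau+O(\tau^2)$, where $c_d\to c_*>0$.
\end{enumerate}
Moreover, for the pair $(\mu,\nu)$, the point $E$ belongs to $\supp\kappa_x$ for every real $x$.
\end{lemma}

\begin{proof}
By \eqref{eq:sigma}, $F_\mu'>1$ and $F_\mu''<0$ to the right of $\supp\mu$, and similarly for $\nu$.
Let $w_*=F_\mu(a_1)>0$.
Let $\Phi_1,\Phi_2$ be the inverses of $F_\mu,F_\nu$ on these half-lines; they are analytic near $[w_*,\infty)$.
Put
\[
Z(w)=\Phi_1(w)+\Phi_2(w)-w,\qquad
\widetilde\chi(w)=\big(F_\mu'(\Phi_1(w))-1\big)\big(F_\nu'(\Phi_2(w))-1\big).
\]
Then $\widetilde\chi(w_*)=1$, $\widetilde\chi'<0$, and
\[
Z'=\frac{1-\widetilde\chi}{F_\mu'(\Phi_1)F_\nu'(\Phi_2)} .
\]
So $Z'>0$ on $(w_*,\infty)$, $Z'(w_*)=0$ and $Z''(w_*)>0$.

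By \eqref{eq:sub}, $F=Z^{-1}$ and $\omega_j=\Phi_j\circ Z^{-1}$ near $+\infty$.
By the identity theorem, these formulas continue $F$ and $\omega_j$ across the whole interval $(Z(w_*),\infty)$, with real values.
Hence $\mu\boxplus\nu$ has no mass there.

The function $\tau=\sqrt{Z(w)-Z(w_*)}$, taken positive for $w>w_*$, is holomorphic and invertible near $w_*$.
Thus $F$, $\omega_j$ and $\chi$ are holomorphic functions of $\tau$ near $0$.
The derivatives of $F$ and $\omega_j$ at $\tau=0$ are positive, and that of $\chi$ is negative.
Taking $\tau$ imaginary shows that $F$ and $\omega_1$ have non-real boundary values just to the left of $Z(w_*)$.
By Stieltjes inversion, $E=Z(w_*)$ and $E\in\supp\kappa_x$.

Finally, $F_{\mu_{p_d}}\to F_\mu$ and $F_{\mu_{q_d}}\to F_\nu$ uniformly on complex neighborhoods of $a_1$ and $a_2$.
The simple root $w_*$ of $\widetilde\chi=1$ therefore persists for large $d$.
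The construction above then applies to $(\mu_{p_d},\mu_{q_d})$, and all the functions of $\tau$ converge uniformly on a fixed disc.
\end{proof}

Let $\Omega=\{s\in\cc:\Re s>0,\ |s|<3\}$.
For small $\varrho>0$, define
\[
Q_d(s)=\sqrt\varrho\ \Delta(E_d+\varrho^2s^2),\qquad s\in\Omega .
\]
By Proposition \ref{prop:MSS}, $Q_d$ is holomorphic and has no zeros on $\Omega$.
It is real for real $s$.

\begin{lemma}\label{lem:edge}
Let $\varrho=\varrho_d\to0$, with $d\varrho^3$ bounded below by a positive constant.
Then $|Q_d(s)|\le C(\Re s)^{-3/2}$ on $\Omega$ for large $d$.
Along a subsequence, $Q_d$ converges locally uniformly on $\Omega$ to a positive multiple of either
\begin{equation}\label{eq:limits}
s^{-1/2}\qquad\text{or}\qquad\exp\big(\tfrac23A^{3/2}s^3\big)\Ai(As^2)\quad\text{for some }A>0 .
\end{equation}
\end{lemma}

\begin{proof}
By symmetry, continuity and Vitali's theorem, it suffices to consider $s\in\Omega$ with $\Im s>0$.
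Write $x=\Re s$, $\tau=\varrho s$ and $z=E_d+\tau^2$.
We have $y=2\Re\tau\Im\tau$, while $\Im\omega_1\le C\Im\tau$ by Lemma \ref{lem:sqrt}.
So Lemma \ref{lem:Theta} gives
\begin{equation}\label{eq:gap}
1-\Theta\ge c\,\varrho x .
\end{equation}

Replace the vectors of Lemma \ref{lem:exact} by $(\theta_2/\theta_1)^{1/4}u$ and $(\theta_1/\theta_2)^{1/4}v$, and keep the names $u,v$.
This changes neither $\Sigma(u,v)$ nor $\av{u^2}\av{v^2}=\chi$, and now $\av{|u|^2}=\av{|v|^2}=\Theta$.
At $\tau=0$, the quantities $\theta_1=\phi$ and $\theta_2=\psi$ converge to positive limits and have product $1$.
By Lemma \ref{lem:sqrt}, we therefore have
\begin{equation}\label{eq:nearlyreal}
u_i=u_i^0+O(\varrho),\qquad v_i=v_i^0+O(\varrho),\qquad\av{(u^0)^2}=\av{(v^0)^2}=1,
\end{equation}
where $u^0,v^0$ are real, uniformly bounded and independent of $s$.
We split the integral \eqref{eq:integral} at $|\xi|^2=\varrho$.

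\emph{The outer part.}
By \eqref{eq:iso} and \eqref{eq:gap}, the contribution of $|\xi|^2>\varrho$ to $|Q_d|$ is at most
\[
\sqrt\varrho\,(d+1)\int_{\varrho/2}^1e^{-cd\varrho xr}\,dr\le\frac C{x\sqrt\varrho}\,e^{-c'x/\varrho},
\]
where we used $d\varrho^2\ge c/\varrho$.
This is at most $Cx^{-3/2}$, and it tends to $0$ for fixed $s$.

\emph{The inner part.}
For $|\xi|^2\le\varrho$, the numbers $b_i=|1+u_i\xi|^2$ lie in $[\frac12,2]$ and have mean $\bar b=1+\Theta|\xi|^2$.
Since $(\log b)''\le-\frac14$ on this interval,
\[
\av{\log b}\le\log\bar b-\tfrac18\av{(b-\bar b)^2}.
\]
By \eqref{eq:nearlyreal}, $b_i-\bar b=2u_i^0\Re\xi+O(\sqrt\varrho\,|\xi|)$.
Hence $\av{(b-\bar b)^2}\ge2(\Re\xi)^2-C\varrho|\xi|^2$.
The left side is non-negative, so this inequality remains true when its right side is multiplied by $\delta x$, for any fixed $0<\delta\le\frac13$.
For $\delta$ small enough, the resulting negative term is absorbed by the gain \eqref{eq:gap} in \eqref{eq:iso}.
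We obtain
\[
|I(\xi)|\le\exp\Big(-c\,dx\big[(\Re\xi)^2+\varrho|\xi|^2\big]\Big).
\]
Now substitute $\xi=X/\sqrt d+iY/\sqrt{d\varrho}$, so that $\sqrt\varrho\,d\cdot dA=dX\,dY$.
The integrand is dominated by $e^{-cx(X^2+Y^2)}$, so the inner part is at most $C/x$.
This proves the bound on $Q_d$.

\emph{The limit.}
Taylor expansion gives
\[
\frac1d\log I=-|\xi|^2-\frac{\av{u^2}}2\xi^2-\frac{\av{v^2}}2\bar\xi^2+\frac{\av{u^3}}3\xi^3-\frac{\av{v^3}}3\bar\xi^3+O(|\xi|^4).
\]
Both $\av{u^2}$ and $\av{v^2}$ are $1+O(\varrho)$, and their product is $\chi$.
Hence
\[
2-\av{u^2}-\av{v^2}=1-\chi+O(\varrho^2)=c_d\varrho s+O(\varrho^2).
\]
Pass to a subsequence along which $\big(\av{(u^0)^3}+\av{(v^0)^3}\big)/\sqrt{d\varrho^3}$ converges to some $B\in\rr$.
For fixed $X,Y$ and $s$,
\[
\log I\longrightarrow-2X^2-\frac{c_*s}2Y^2-\frac{iB}3Y^3 ,
\]
because the remaining terms are $O\big(\sqrt\varrho+1/(\varrho\sqrt d)\big)=o(1)$.
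Every fixed $(X,Y)$ eventually lies in the inner region, so dominated convergence gives
\[
Q_d(s)\longrightarrow\frac1{\sqrt{2\pi}}\int_\rr\exp\Big(-\frac{c_*s}2Y^2-\frac{iB}3Y^3\Big)\,dY .
\]
For $B=0$ this is $(c_*s)^{-1/2}$.
For $B\ne0$, formula \eqref{eq:Airy} gives the second function in \eqref{eq:limits}, with $\sqrt A=c_*/(2|B|^{2/3})$.
\end{proof}

\begin{proposition}\label{prop:edge}
If $t_d\to E$, then $W_{p_d,q_d}(t_d)\ge0$ for all large $d$.
\end{proposition}

\begin{proof}
Suppose that $W_{p_d,q_d}(t_d)<0$ for infinitely many $d$, and restrict to these.
By \eqref{eq:W}, $p_d\boxplus_d q_d$ has a root larger than $t_d$.
By Proposition \ref{prop:MSS}, this root lies in $(t_d,E_d]$.
After passing to a subsequence, we are in one of two cases.
In each of them, $Q$ denotes a limit given by Lemma \ref{lem:edge}, and $G=G_{\mu_{p_d}\boxplus\mu_{q_d}}$.

\emph{Case 1: $d^{2/3}(E_d-t_d)\to0$.}
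Take $\varrho=d^{-1/3}$.
Fix $\zeta\in(0,1)$ and put $z=E_d+\varrho^2\zeta$.
If $\lambda_k$ are the roots of $p_d\boxplus_d q_d$, then
\[
\frac{\partial^2}{\partial\zeta^2}\log Q_d(\sqrt\zeta)=-\varrho^4\sum_k\frac1{(z-\lambda_k)^2}-d\varrho^4G'(z).
\]
By Lemma \ref{lem:sqrt}, $|G'(z)|\le C/(\varrho\sqrt\zeta)$.
Keep only the root in $(t_d,E_d]$ and let $d\to\infty$.
This gives
\[
\frac{\partial^2}{\partial\zeta^2}\log Q(\sqrt\zeta)\le-\zeta^{-2}+C\zeta^{-1/2}.
\]
For both functions in \eqref{eq:limits}, the left side is bounded below as $\zeta\to0$, because $\Ai(0)\ne0$.
This is a contradiction.

\emph{Case 2: $d^{2/3}(E_d-t_d)$ is bounded below.}
Take $\varrho^2=E_d-t_d$.
The circle $|z-E_d|=\varrho^2$ passes through $t_d$, and for real $x\le E_d$,
\[
(x-t_d)_+^3=\frac1{2\pi i}\oint\frac{(z-t_d)^3}{z-x}\,dz ,
\]
with an integrand that is bounded uniformly in $x$.
Integrate this identity against $d\cdot(\mu_{p_d}\boxplus\mu_{q_d}-\mu_{p_d\boxplus_d q_d})$, whose Cauchy transform is $-\Delta'/\Delta$.
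We get
\begin{equation}\label{eq:contour}
\frac{6d\,W_{p_d,q_d}(t_d)}{\varrho^6}=-\frac1{2\pi i}\int_\Gamma(1+s^2)^3\,\frac{Q_d'(s)}{Q_d(s)}\,ds ,
\end{equation}
where $\Gamma$ is the right half of the unit circle, from $-i$ to $i$.

We claim that the integrand is bounded uniformly in $d$.
Let $s\in\Gamma$ with $\Re s=2\delta$, and put $s_1=s+1-\delta$.
The open unit disc around $s_1$ lies in the part of $\Omega$ with real part larger than $\delta$.
By Lemma \ref{lem:edge}, $h=\log(C\delta^{-3/2})-\log|Q_d|$ is a non-negative harmonic function on this disc.
The points $s_1$ range over a compact subset of $\Omega$, and $Q$ has no zeros in $\Omega$.
Hence $h(s_1)\le C\log(1/\delta)$ for large $d$.
The Poisson representation of $h$ gives
\[
|Q_d'(s)/Q_d(s)|=|\nabla h(s)|\le2h(s_1)/\delta^2\le C\delta^{-2}\log(1/\delta).
\]
Since $|1+s^2|=4\delta$, the claim follows.

We may therefore replace $Q_d$ by $Q$ in the limit of \eqref{eq:contour}.
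For the first function in \eqref{eq:limits}, the limit is
\[
\frac1{4\pi i}\int_\Gamma(1+s^2)^3\,\frac{ds}s=\frac14 .
\]
For the second, put $\zeta=As^2$ and collapse the contour onto $[-A,0]$.
The limit is
\[
-\frac{A^{-3}}{2\pi i}\oint_{|\zeta|=A}(\zeta+A)^3\Big(\sqrt\zeta+\frac{\Ai'(\zeta)}{\Ai(\zeta)}\Big)d\zeta
=A^{-3}\Big(\frac1\pi\int_{-A}^0(x+A)^3\sqrt{-x}\,dx-\sum_k(\mathfrak a_k+A)_+^3\Big),
\]
which is positive by Lemma \ref{lem:Airy}.
Either way $W_{p_d,q_d}(t_d)>0$ for large $d$ along the subsequence, again a contradiction.
\end{proof}

\subsection{The exact inequality}

\begin{theorem}\label{thm:main}
Let $(\mu,\nu)$ be a pair of compactly supported probability measures with soft edges.
Let $p_d,q_d\in\pols_d(\rr)$ satisfy $\mu_{p_d}\to\mu$ and $\mu_{q_d}\to\nu$ weakly.
Suppose that the smallest and largest roots of $p_d$ converge to the smallest and largest points of $\supp\mu$, and likewise for $q_d$ and $\nu$.
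Then there is $d_0$ such that, for all $d\ge d_0$ and all $f\in C^4(\rr)$ with $f^{(4)}\ge0$,
\[
\int f\,d\mu_{p_d\boxplus_d q_d}\le\int f\,d(\mu_{p_d}\boxplus\mu_{q_d}).
\]
\end{theorem}

\begin{proof}
After a dilation, all roots lie in $[-1,1]$.
Reflecting $p$ and $q$ replaces $W_{p,q}(t)$ by $W_{p,q}(-t)$, so the results of the previous subsection apply at both edges.
Let $[E_-,E_+]$ be the convex hull of $\supp(\mu\boxplus\nu)$.

If the claim fails, then $W_{p_d,q_d}(t_d)<0$ along a subsequence, and we may assume that $t_d\to t$.
Proposition \ref{prop:MSS} and Lemma \ref{lem:sqrt} give $t\in[E_-,E_+]$, and Theorem \ref{thm:uniform} gives $W_{\mu,\nu}(t)\le0$.
By Lemma \ref{lem:sqrt} and Theorem \ref{thm:sign}, $W_{\mu,\nu}>0$ on $(E_-,E_+)$.
So $t$ is one of the two endpoints, which contradicts Proposition \ref{prop:edge}.
\end{proof}

\section{Applications and Examples}\label{sec:apps}

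In this section we make the edge condition explicit, and then consider two situations that Theorem \ref{thm:main} does not cover.

\subsection{Polynomials with soft edges}

\begin{proposition}\label{prop:crit}
Let $b_\mu=\max\supp\mu$ and $b_\nu=\max\supp\nu$.
Suppose that
\[
\int\frac{d\mu(x)}{(b_\mu-x)^2}=\int\frac{d\nu(x)}{(b_\nu-x)^2}=\infty
\qquad\text{and}\qquad
\mu(\{b_\mu\})+\nu(\{b_\nu\})<1,
\]
where an atom at the endpoint makes the integral infinite.
Then $(\mu,\nu)$ has a soft right edge.
\end{proposition}

\begin{proof}
Neither measure is a point mass.
The function $\widetilde\chi$ from the proof of Lemma \ref{lem:sqrt} is defined on $(w_0,\infty)$, where $w_0=\max\{F_\mu(b_\mu+),F_\nu(b_\nu+)\}\ge0$.
Both of its factors are positive and decrease to $0$.
It therefore suffices to show that $\widetilde\chi(w_0+)>1$.

If $w_0>0$, say $w_0=F_\mu(b_\mu+)$, then $F_\mu'(a)=F_\mu(a)^2\int(a-x)^{-2}d\mu(x)$ tends to infinity as $a\downarrow b_\mu$.
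If $w_0=0$, then $F_\mu'(b_\mu+)=1/\mu(\{b_\mu\})\in(1,\infty]$, and similarly for $\nu$.
In that case
\[
\widetilde\chi(w_0+)=\Big(\frac1{\mu(\{b_\mu\})}-1\Big)\Big(\frac1{\nu(\{b_\nu\})}-1\Big)>1 .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:class}
For each $\varepsilon\in(0,1)$ there is $d_0$ such that $\mu_{p\boxplus_d q}\prec_4\mu_p\boxplus\mu_q$ for all $d\ge d_0$ and all $p,q\in\pols_d(\rr)$ that have roots in $[-1,1]$ and satisfy \eqref{eq:class}.
\end{corollary}

\begin{proof}
Otherwise there is a sequence of counterexamples with $d\to\infty$.
We may assume that their root distributions converge to $\mu$ and $\nu$, and that their extreme roots converge.
Let $b$ be the limit of the largest roots of $p_d$.
By the portmanteau theorem, $\mu([b-x,b])\ge\varepsilon x^2$ for $0<x<\varepsilon$.
Hence $b=b_\mu$ and $\int(b-x)^{-2}d\mu(x)=\infty$.
The same holds for $\nu$, and the second condition in \eqref{eq:class} gives $\mu(\{b_\mu\})+\nu(\{b_\nu\})\le1-\varepsilon$.
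The left edges are treated in the same way.
Proposition \ref{prop:crit} and Theorem \ref{thm:main} now give a contradiction.
\end{proof}

\begin{example}[Classical families and powers]\label{ex:families}
The integral condition in Proposition \ref{prop:crit} holds at both endpoints for the semicircle, Marchenko--Pastur, arcsine and uniform laws.
So \eqref{eq:conj} holds in all large degrees for any two sequences chosen among the Hermite, Laguerre and Jacobi polynomials, with fixed parameters and scaled in the usual way.

The integral condition also holds for every finitely supported measure.
Let $p,q\in\pols_n(\rr)$ be such that the multiplicities of their largest roots add up to less than $n$, and likewise for their smallest roots.
This is the case if $n\ge3$ and the extreme roots are simple.
Then $\mu_{p^m\boxplus_{mn}q^m}\prec_4\mu_p\boxplus\mu_q$ for all large $m$.
\end{example}

\begin{corollary}\label{cor:zol}
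For the polynomials and degrees of Theorem \ref{thm:main} or Corollary \ref{cor:class}, every $f\in C^4(\rr)$ satisfies
\[
\left|\int f\,d(\mu_p\boxplus\mu_q)-\int f\,d\mu_{p\boxplus_d q}\right|\le\frac{\Var\mu_p\,\Var\mu_q}{12(d-1)}\ \|f^{(4)}\|_\infty ,
\]
with equality for $f(x)=x^4$.
\end{corollary}

\begin{proof}
Combine $W_{p,q}\ge0$ with \eqref{eq:taylor} and \eqref{eq:DeltaW}.
\end{proof}

\subsection{Rank-one perturbations}

A rank-one perturbation may create an outlier.
Here Lemma \ref{lem:trace} gives the exact inequality directly, because the finite-free convolution is a tangent to a curve of free convolutions.

\begin{proposition}\label{prop:rankone}
For every $d\ge2$, $p\in\pols_d(\rr)$ and $\beta\in\rr$, the inequality \eqref{eq:conj} holds with $q(x)=x^{d-1}(x-\beta)$.
\end{proposition}

\begin{proof}
Let $\nu_s=(1-s)\delta_0+s\delta_\beta$, so that $\mu_q=\nu_{1/d}$, and put $\ell_s=\ell_{\mu_p\boxplus\nu_s}$.
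Since $\chi\ne1$, the solution of \eqref{eq:system} is smooth in $s$.
We denote $s$-derivatives by dots.
The right side of \eqref{eq:potential} is stationary in $(\omega_1,\omega_2)$ by \eqref{eq:sub}, so
\[
\dot\ell_s=\log(\omega_2-\beta)-\log\omega_2 .
\]
At $s=0$ we have $\omega_2=F_{\mu_p}$.
Since $p\boxplus_d q=p-\frac\beta dp'=p\,(1-\beta G_{\mu_p})$, it follows that $\ell_{\mu_{p\boxplus_d q}}=\ell_0+\frac1d\dot\ell_0$.

Put $g=\beta/(\omega_2(\omega_2-\beta))$.
Differentiating \eqref{eq:sub} gives $\dot\omega_2=\phi\,\dot\omega_1$ and $\dot\omega_1=\psi\,\dot\omega_2-F^2g$.
Moreover $F=\omega_2(\omega_2-\beta)/(\omega_2-(1-s)\beta)$.
Therefore
\[
-\ddot\ell_s=-g\,\dot\omega_2=\frac\phi{1-\chi}\cdot\frac{\beta^2}{\big(\omega_2-(1-s)\beta\big)^2}\in\cS_2\cdot\cS_2\subset\cS_4 ,
\]
by Lemma \ref{lem:trace} and \eqref{eq:kernel}.
The representing measure has mass $\beta^2\Var\mu_p$ for every $s$.
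By Taylor's formula,
\[
\ell_{\mu_{p\boxplus_d q}}-\ell_{\mu_p\boxplus\mu_q}=\int_0^{1/d}\big(\tfrac1d-s\big)\big(-\ddot\ell_s\big)\,ds\in\cS_4 .
\]
Now \eqref{eq:taylor} and the uniqueness in Lemma \ref{lem:inv} give $W_{p,q}\ge0$.
\end{proof}

\subsection{A hard edge}

\begin{example}[Two Bernoulli distributions]
Let $\mu=\nu=\frac12(\delta_{-1}+\delta_1)$, so that $\mu\boxplus\nu$ is the arcsine law on $[-2,2]$.
The edges are not soft, but Theorems \ref{thm:sign} and \ref{thm:uniform} apply.
Here $\omega_1=\omega_2=\omega=\frac12(z+\sqrt{z^2-4})$ and $\chi=\omega^{-4}$.
Thus $1-\chi=\omega^{-2}z\sqrt{z^2-4}$, and
\[
J=\log\omega-\tfrac12\log z-\tfrac14\log(z^2-4)=\ell_{\mu\boxplus\nu}-\ell_{\mu*\nu}.
\]
Hence $\rho'-\gamma'=\mu\boxplus\nu-\mu*\nu$.
For this pair, the positivity of $W_{\mu,\nu}$ is the same statement as Hein\"avaara's inequality $\mu\boxplus\nu\prec_4\mu*\nu$.
\end{example}

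\end{document}
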